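\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\G}{\mathcal G}
\newcommand*{\Hh}{\mathcal H}
\newcommand*{\Rr}{\mathcal R}
\newcommand*{\Cst}{\mathrm C^*}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Groupoid actors and the classification of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
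  We classify the groupoids and the Leavitt path algebras of purely
  infinite simple graphs whose strongly connected part is infinite.
  Two homology groups and the class of the unit form a complete
  invariant.  This solves the algebraic Kirchberg--Phillips problem
  for these graphs, with any number of vertices.  More generally, we
  classify the groupoids of row-finite graphs whose strongly connected
  components are all infinite, without restricting the ideal lattice.
  The isomorphisms are built from dynamical Cuntz--Krieger families,
  one generator at a time.
\end{abstract}

\maketitle

\section{Introduction}

A purely infinite simple graph \(\Cst\)-algebra is determined by its
K-theory, thanks to the theorem of Kirchberg and Phillips.  The
groupoid~\(\G_E\) of a graph~\(E\) and its Leavitt path algebra
\(L_k(E)\) over a field~\(k\) are more rigid, and the approximation
arguments behind that theorem do not apply to them.  The algebraic
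Kirchberg--Phillips problem asks to what extent K-theory still
classifies \(L_k(E)\).

The known answers change one graph into the other by finitely many
moves.  For finite graphs, Franks' theorem~\cite{Franks} shows that
K-theory and the sign of a determinant suffice to classify the Leavitt
path algebras~\cite{ALPS}.  For the groupoids, this sign is a genuine
invariant~\cite{MM}.  It disappears for graphs with finitely many
vertices and infinitely many edges, as shown by
S\o rensen~\cite{Sorensen} and by Ruiz and Tomforde~\cite{RT} (see
also~\cite{GRTW}, and~\cite{ERRS} for non-simple \(\Cst\)-algebras).
All these results need finitely many vertices.  As far as we know, the
problem has remained open for graphs with infinitely many vertices,
both for the algebras and for the groupoids; see~\cite{Tomforde} for a
survey.  This article solves it, except when the graph reduces to a
finite one.

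All our graphs are countable.  An edge~\(e\) goes from \(o(e)\)
to~\(t(e)\).  A vertex is \emph{regular} if it emits a finite, nonzero
number of edges.  Let \(C_0(E)\) be the free abelian group on the
vertices, let \(C_1(E)\) be free on symbols~\(\rho_v\) for the regular
vertices, and put
\[
  \partial\colon C_1(E)\to C_0(E),\qquad
  \partial\rho_v=\sum_{o(e)=v} t(e)-v.
\]
The homology groups \(H_0(E)\) and \(H_1(E)\) of this complex~\(C(E)\)
are the K-theory groups of \(\Cst(E)\) and also the homology groups
of~\(\G_E\) (see~\cite{NO21}).

\begin{definition}
  A \emph{component} of a graph is a maximal set of vertices that all
  reach each other.  A graph is \emph{spacious} if it is row-finite
  and all its components are infinite.  If \(\Cst(E)\) is purely
  infinite simple, then exactly one component contains a cycle.  We
  say that~\(E\) has \emph{infinite type} if this component contains
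  infinitely many edges, and \emph{finite type} otherwise.
\end{definition}

We prove that two graphs of infinite type have equivalent groupoids,
or Morita equivalent Leavitt path algebras, if and only if their
groups \(H_0\) and~\(H_1\) are isomorphic.  Adding the class of the
unit gives a classification up to isomorphism
(Theorem~\ref{the:simple}).  In particular, any two such graphs with
isomorphic \(\Cst\)-algebras have isomorphic groupoids.  For instance,
the lattices \(\Z^2\) and~\(\Z^3\) and the trivalent tree all have the
same groupoid.  Graphs of finite type reduce to finite graphs.  We do
not decide whether the sign of the determinant matters for their
Leavitt path algebras.

Simplicity plays no role in the proof.  The components of a spacious
graph form a partially ordered set, which filters~\(C(E)\).  Our main
theorem says that the filtered homotopy type of~\(C(E)\) is a complete
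invariant for the groupoid, for the Leavitt path algebra and for the
\(\Cst\)-algebra (Theorem~\ref{the:main}).  This proves the
conjectures of Abrams and Tomforde~\cite{AT} for spacious graphs,
together with their converses.  Closely related invariants are used
for finite matrices in~\cite{BH} and for \(\Cst\)-algebras with
finitely many ideals in~\cite{BM}.

Our starting point is the observation of de Castro and
Meyer~\cite{dCM} that an actor out of~\(\G_E\) is the same as a family
of bisections satisfying the Cuntz--Krieger relations.  So a groupoid
can be recognised as a graph groupoid by finding generators inside it.
Unlike a sequence of moves, a family of generators may be built in
infinitely many steps.  We build two such families in two groupoids,
going back and forth as in the classification of AF-algebras, and we
arrange that they have the same graph.  The finite steps use the row
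additions of Franks.  The idea of adding large positive rows to keep
matrices nonnegative also comes from~\cite{Franks} and
from~\cite{Boyle}.  What makes the infinite case work is that each
step has to prescribe only one row and may spoil others.

\section{Bases of ample groupoids}

This section explains how to present a groupoid by a graph and how to
change such a presentation.  We refer to \cite{AAS,Raeburn} for graph
algebras.  Our edges point as in~\cite{AAS}, which is opposite to
\cite{dCM,Raeburn}.

Groupoids are Hausdorff, ample and second countable, and bisections
are compact-open unless we call them open.  Let \(\Z[\Hh]\) be the
convolution ring spanned by the characteristic functions of the
bisections of~\(\Hh\).  We have \(L_k(E)=k\otimes\Z[\G_E]\) and
\(\Cst(E)=\Cst(\G_E)\).  Let \(\Rr=\N\times\N\) be the full
equivalence relation.  Two groupoids are equivalent if and only if
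their products with~\(\Rr\) are isomorphic~\cite{CRS}, and then their
algebras are Morita equivalent.  Isomorphisms and Morita equivalences
of \(k\)-algebras are always \(k\)-linear.

\begin{definition}[\cite{dCM}]
  A \emph{dynamical Cuntz--Krieger \(E\)-family} in~\(\Hh\) consists
  of disjoint compact-open sets \(\Omega_v\subseteq\Hh^0\) for the
  vertices and bisections~\(T_e\) for the edges.  We require that
  \(s(T_e)=\Omega_{t(e)}\) and \(r(T_e)\subseteq\Omega_{o(e)}\), that
  the sets \(r(T_e)\) are disjoint, and that
  \(\Omega_v=\bigsqcup_{o(e)=v} r(T_e)\) for regular~\(v\).  Its
  \emph{support} is \(\Omega=\bigsqcup_v\Omega_v\).
\end{definition}

\begin{definition}
  Such a family is a \emph{basis} of~\(\Hh\) if no~\(\Omega_v\) is
  empty, \(\Omega\) meets every orbit, and the characteristic
  functions of \(\Omega_v\), \(T_e\) and~\(T_e^{-1}\) generate the
  ring \(\Z[\Hh|_\Omega]\).
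\end{definition}

The standard family in~\(\G_E\) is a basis of~\(\G_E\) and hence also
of \(\G_E\times\Rr\).

\begin{proposition}
  \label{pro:basis}
  If every cycle in~\(E\) has an exit, then a basis of~\(\Hh\) with
  graph~\(E\) and support~\(\Omega\) induces an isomorphism
  \(\G_E\cong\Hh|_\Omega\).
\end{proposition}

\begin{proof}
  By \cite[Corollary~4.6]{dCM}, the family defines a proper actor
  \(\G_E\to\Hh|_\Omega\).  The induced map
  \(\Cst(E)\to\Cst(\Hh|_\Omega)\) sends the generators to the
  characteristic functions of \(\Omega_v\) and~\(T_e\).  It is
  injective by the Cuntz--Krieger uniqueness theorem and surjective
  because the family is a basis.  The groupoid~\(\G_E\) is Hausdorff,
  effective and amenable.  An actor out of such a groupoid that
  induces an isomorphism of \(\Cst\)-algebras is a groupoid
  isomorphism by \cite[Theorem~3.6]{dCM}.
\end{proof}

Recall that \(H_0(\Hh)\) is generated by the compact-open subsets
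of~\(\Hh^0\), subject to additivity and \([r(U)]=[s(U)]\) for
bisections~\(U\).  In Proposition~\ref{pro:basis}, the map
\(v\mapsto[\Omega_v]\) identifies \(H_0(E)\) with \(H_0(\Hh)\).

The \emph{matrix} of a row-finite graph without sinks is \(B=A-I\),
where \(A_{ij}\) counts the edges from \(i\) to~\(j\).  So its
row~\(i\) is~\(\partial\rho_i\).  Let~\(X_{ij}\) be the elementary
matrix that adds row~\(j\) to row~\(i\).

\begin{lemma}
  \label{lem:moves}
  Consider bases of \(\Hh=\G\times\Rr\) whose graphs are row-finite
  without sinks.
  \begin{enumerate}
  \item Let~\(B\) be the matrix of such a graph, let \(i\neq j\) and
    \(B_{ij}\ge1\).  A basis with one of the matrices \(B\)
    and~\(X_{ij}B\) yields a basis with the other.  The
    sets~\(\Omega_v\) and the bisections~\(T_e\) with \(o(e)\neq i\)
    do not change.
  \item Let \(c\in C_0(E)\) be nonnegative and nonzero.  A basis with
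    graph~\(E\) and support in \(\G^0\times\{0,\dotsc,n\}\) extends to
    a basis with one more vertex~\(u\), where \(\partial\rho_u=c-u\).
    Its support lies in a set of the same form.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), choose an edge~\(e\) from \(i\) to~\(j\).  Replace~\(T_e\)
  by the bisections \(T_{ef}=T_eT_f\) for \(o(f)=j\).  This changes
  the matrix to~\(X_{ij}B\).  The construction is reversed by
  \(T_e=\bigsqcup_f T_{ef}T_f^{-1}\), and both families generate the
  same ring.

  For (2), let~\(\Omega_u\) be a disjoint union of \(c_w\) copies
  of~\(\Omega_w\) for all~\(w\), placed outside the old support.  The
  new edges are bisections that identify the sets~\(\Omega_w\) with
  their copies.  They carry~\(\Omega_u\) piecewise into the old
  support, so the new family is a basis.
\end{proof}

We call both directions in (1) \emph{row moves at~\(i\)}.  Suppose
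that we are given finitely many paths starting at~\(i\), none a prefix
of another, whose inner vertices are different from~\(i\).  Row moves
at~\(i\) turn all of them into edges: expand their proper prefixes in
order of length.

Call an open set \(\Omega\subseteq\Hh^0\) \emph{large} if, for each
compact \(K\subseteq\Omega\), every compact-open subset of~\(\Hh^0\)
is the source of a bisection with range in \(\Omega\setminus K\).

\begin{lemma}
  \label{lem:large}
  Any two large sets are the source and the range of an open
  bisection.  If \(\Hh=\G\times\Rr\) has a basis with a spacious
  graph~\(E\), then \(\G_E\cong\Hh\), compatibly with the
  identification of~\(H_0\).
\end{lemma}

\begin{proof}
  Let \(\Omega\) and~\(\Omega'\) be large.  A bisection from a subset
  of~\(\Omega\) to a subset of~\(\Omega'\) may be enlarged so that its
  source contains a given compact-open subset of~\(\Omega\).  The same
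  holds for its range.  Alternating between the two and taking the
  union proves the first claim.

  The unit space of \(\G\times\Rr\) is large.  By
  Proposition~\ref{pro:basis}, it remains to show that the
  support~\(\Omega\) of the basis is large.  Any compact-open set
  splits into finitely many pieces that can be moved into
  sets~\(\Omega_{w_i}\).  Choose distinct vertices~\(v_i\) in the
  components of the~\(w_i\) with \(\Omega_{v_i}\cap K=\emptyset\).  A
  path from \(v_i\) to~\(w_i\) moves \(\Omega_{w_i}\)
  into~\(\Omega_{v_i}\).
\end{proof}

The next result shows that spacious graphs cover many other graphs.
Its first step is the desingularisation of Drinen and
Tomforde~\cite{DT}.

\begin{proposition}
  \label{pro:reduce}
  Let \(\Cst(E)\) be purely infinite with finitely many ideals.  Then
  \(\G_E\times\Rr\) has a basis with a row-finite graph~\(E'\) in
  which every vertex lies on a cycle and every cycle has an exit.  The
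  components of~\(E'\) correspond to the components of~\(E\) that
  contain a cycle, and the infinite ones correspond to those with
  infinitely many edges.
\end{proposition}

\begin{proof}
  Pure infiniteness excludes sinks and cycles without exits.  Let
  \(v=v_0\) emit infinitely many edges \(e_1,e_2,\dotsc\).  For
  \(n\ge1\), add a vertex~\(v_n\) whose set is a new copy of
  \(\Omega_v\setminus\bigcup_{i\le n} r(T_{e_i})\).  Replace the
  edges~\(e_n\) by the evident edges from~\(v_{n-1}\) to \(v_n\) and
  to~\(t(e_n)\).  Doing this for all such~\(v\) gives a basis with a
  row-finite graph~\(E''\) in which cycles still have exits.  The
  vertex~\(v_n\) lies on a cycle if and only if some~\(e_m\) with
  \(m>n\) does.  So the components of~\(E''\) that contain a cycle are
  as asserted.  There are finitely many of them because they generate
  different ideals.

  Call a vertex of~\(E''\) transient if it lies on no cycle.  Suppose
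  that an infinite path has only transient vertices
  \(w_1,w_2,\dotsc\).  The vertices that reach this path form a
  maximal tail.  Since \(\Cst(E'')\) is purely infinite, each vertex
  in a maximal tail reaches a cycle in that tail~\cite{HS}.  Hence one
  component with a cycle is reached by all~\(w_i\) and reaches
  some~\(w_j\).  Then~\(w_j\) lies on a cycle, a contradiction.

  Let the vertices of~\(E'\) be the non-transient vertices, and let
  its edges be the paths between them whose inner vertices are
  transient.  By K\H{o}nig's lemma, \(E'\) is row-finite and the
  corresponding products of bisections form an \(E'\)-family.  Its
  support meets every orbit.  The ring of the support is spanned by
  the functions of \(T_\mu T_\nu^{-1}\) for paths \(\mu,\nu\) with
  non-transient origins.  The Cuntz--Krieger relations allow us to
  prolong these paths to non-transient vertices.  So the family is a
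  basis.
\end{proof}

\section{The chain complex of a spacious graph}

We now define the invariant and show that it depends only on the
algebra.  Order the components of a spacious graph by putting
\(\pi'\le\pi\) if~\(\pi\) reaches~\(\pi'\).  A \emph{\(P\)-graph} is a
spacious graph whose ordered set of components is identified
with~\(P\).  We call the component of a vertex its \emph{label}.  The
elements \(v\) and~\(\rho_v\) with label at most~\(\pi\) span a
subcomplex \(C(E)_{\le\pi}\).  A map or homotopy is \emph{filtered} if
it preserves these subcomplexes for all \(\pi\in P\).

The diagram \(\pi\mapsto C_i(E)_{\le\pi}\) is a direct sum of
representable diagrams and hence projective.  Therefore, a filtered
chain map is a filtered homotopy equivalence once it is a
quasi-isomorphism on each \(C(E)_{\le\pi}\).

\begin{proposition}
  \label{pro:invariant}
  Let \(E\) and~\(F\) be spacious.  Assume that \(L_k(E)\) and
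  \(L_k(F)\) are Morita equivalent, or that \(\Cst(E)\) and
  \(\Cst(F)\) are stably isomorphic.  Then both are \(P\)-graphs for
  the same~\(P\), in such a way that there is a filtered homotopy
  equivalence \(C(F)\to C(E)\).
\end{proposition}

\begin{proof}
  We treat both cases together and write~\(A_E\) for the algebra.  For
  \(\Cst\)-algebras, let \(k=\mathbb C\) and use closed ideals and
  topological K-theory.

  Spacious graphs satisfy Condition~(K), so the ideals of~\(A_E\)
  correspond to the saturated hereditary sets of vertices.  Since
  every vertex lies on a cycle, these are the downward closed sets of
  components.  Such a set has a greatest element if and only if it is
  not a union of smaller ones.  So the Morita equivalence identifies
  the two ordered sets of components.

  Let \(\mathcal A_\pi\) be the category of finitely generated
  projective modules over the algebra of the subgraph on the vertices
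  with label at most~\(\pi\).  It is the category of projective
  \(A_E\)-modules of this kind that belong to the ideal of~\(\pi\).
  So the Morita equivalence gives compatible equivalences
  \(\Phi\colon\mathcal A^F_\pi\to\mathcal A^E_\pi\).  Let
  \(\mathcal V_\pi\) be the category of finite-dimensional vector
  spaces graded by the same vertices.  Let
  \(f_\pi\colon\mathcal V_\pi\to\mathcal A_\pi\) send the line
  at~\(v\) to the module generated by~\(v\).  This functor is
  essentially surjective~\cite{AMP}.  Its relative K-group fits into a
  natural exact sequence (see \cite{Bass,Karoubi})
  \begin{equation}
    \label{eq:relative}
    K_1(\mathcal V_\pi)\to K_1(\mathcal A_\pi)\to K_0(f_\pi)
    \to K_0(\mathcal V_\pi)\to K_0(\mathcal A_\pi)\to0.
  \end{equation}

  The functor~\(f_\pi\) factors through the Cohn or Toeplitz algebra
  of the subgraph, and the first factor induces isomorphisms on
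  \(K_0\) and~\(K_1\) (see \cite{ABC,Pimsner}).  The kernel~\(J_\pi\)
  of the second factor is a direct sum of algebras of finite matrices
  or compact operators, one for each vertex.  They have the minimal
  idempotents \(q_v=v-\sum_{o(e)=v}ee^*\).  The five lemma and
  excision give \(K_0(f_\pi)\cong K_0(J_\pi)\).  Identifying
  \(-[q_v]\) with~\(\rho_v\) turns the map
  \(K_0(f_\pi)\to K_0(\mathcal V_\pi)\) into \(C(E)_{\le\pi}\),
  naturally in~\(\pi\).

  For each vertex~\(w\) of~\(F\), with label~\(\pi\), choose an
  object~\(M_w\) of \(\mathcal V^E_\pi\) and an isomorphism between
  \(f_\pi(M_w)\) and the image under~\(\Phi\) of the module of~\(w\).
  As~\(\Phi\) is \(k\)-linear, these choices define compatible
  functors \(\mathcal V^F_\pi\to\mathcal V^E_\pi\) that lift~\(\Phi\)
  up to natural isomorphism.  They induce maps between the
  sequences~\eqref{eq:relative} and hence a filtered chain map
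  \(C(F)\to C(E)\).  The homology groups of \(C(E)_{\le\pi}\) are
  \(K_0(\mathcal A_\pi)\) and the quotient of \(K_1(\mathcal A_\pi)\)
  by the classes of scalar automorphisms.  The equivalence~\(\Phi\)
  induces isomorphisms on both.
\end{proof}

\section{Isomorphisms from homotopy equivalences}

We are going to prove the converse of
Proposition~\ref{pro:invariant} on the level of groupoids.  Until
Definition~\ref{def:match}, we fix a basis of \(\G\times\Rr\) whose
graph~\(E\) is a \(P\)-graph and whose support lies in
\(\G^0\times\{0,\dotsc,n\}\) for some~\(n\).

\begin{definition}
  Let~\(R\) be a finite set of vertices.  A \emph{modification away
    from~\(R\)} is a finite sequence of the moves in
  Lemma~\ref{lem:moves} without row moves at vertices in~\(R\).  We
  require that each new vertex is given a label in~\(P\), that no edge
  in any of the graphs increases the label, and that the last
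  graph~\(E'\) is a \(P\)-graph with these labels.
\end{definition}

A row move is just a filtered change of basis
\(\rho_i'=\rho_i\pm\rho_j\) in~\(C_1(E)\).  A new vertex adds a
contractible summand.  So a modification gives an inclusion
\(C(E)\subseteq C(E')\), which is a filtered homotopy equivalence.  It
is compatible with the identifications with \(H_0(\G)\).  It changes
neither the sets~\(\Omega_v\) of the old vertices nor the
bisections~\(T_e\) with \(o(e)\in R\).

\begin{lemma}
  \label{lem:pivot}
  Let \(\pi\in P\) and let~\(S\) be a finite set of vertices with
  labels at most~\(\pi\).  There are a finite set \(Z\supseteq S\) of
  such vertices, a vertex \(p\in\pi\setminus Z\) and a modification by
  row moves at~\(p\), after which the following holds:
  \begin{enumerate}
  \item each vertex in \(Z\cap\pi\) reaches~\(p\) by a path with inner
    vertices in~\(Z\);
  \item row~\(p\) of the matrix is nonnegative, and it is positive on
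    the set~\(Y\) that consists of~\(Z\) and the endpoints of all
    edges starting in~\(Z\).  This set contains~\(p\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a nonempty finite set \(K\subseteq\pi\) containing
  \(S\cap\pi\) that spans a strongly connected subgraph other than a
  cycle.  Take it so large that each vertex in \(S\setminus\pi\) is
  reached from~\(K\) by a path whose first edge leaves~\(\pi\).
  Since~\(\pi\) is infinite, there is an edge~\(e\) from some
  \(p\in\pi\setminus K\) into~\(K\).  Let~\(Z\) consist of \(S\),
  \(K\) and the inner vertices of a shortest path from \(K\) to~\(p\).
  Then (1) holds and \(p\in Y\).

  Each \(y\in Y\) is reached from~\(K\) by a path that does not
  visit~\(p\) before its end.  There are arbitrarily many distinct
  paths of equal length in~\(K\) that start at~\(t(e)\).  Prolonging
  them, we find two paths from~\(p\) to each \(y\in Y\), such that all
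  these paths begin with~\(e\), have no inner vertex equal to~\(p\),
  and none is a prefix of another.  Turn them into edges by row moves
  at~\(p\).  This gives (2).  The only old edge that disappears
  is~\(e\), and there is a new edge from \(p\) to \(t(e)\in Y\).  All
  new edges are old paths.  So reachability is unchanged.
\end{proof}

The next two lemmas allow us to prescribe one vertex and one row.

\begin{lemma}
  \label{lem:vertex}
  Let~\(R\) be finite and \(c\in C_0(E)_{\le\pi}\).  There is a
  modification away from~\(R\) with a new vertex \(u\in\pi\) such that
  \(u-c\in\partial\bigl(C_1(E')_{\le\pi}\bigr)\).
\end{lemma}

\begin{proof}
  Choose \(q\in\pi\setminus R\).  Apply Lemma~\ref{lem:pivot} to the
  union of \(\{q\}\), \(R\cap\pi\) and the support of~\(c\).  For
  large~\(m\), the vector \(c'=c+m\,\partial\rho_p\) is nonnegative
  and positive at~\(p\).  Row moves at~\(q\) along a simple path
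  in~\(Z\) create an edge from \(q\) to~\(p\), and row~\(q\) is then
  supported in~\(Y\).  Now add row~\(p\) to row~\(q\) until row~\(q\)
  minus~\(c'\) is nonnegative and positive on~\(Y\).

  Adjoin a vertex~\(u\) with label~\(\pi\) and
  \(\partial\rho_u=c'-u\).  Subtract row~\(u\) from row~\(q\).  The
  result is the matrix of a graph with an edge from \(q\) to~\(u\), so
  this is a row move.  The vertex~\(q\) still has an edge to each
  vertex in~\(Y\), and there is an edge from \(u\) to~\(p\).  Hence we
  get a \(P\)-graph with \(u\in\pi\).  Finally,
  \(u-c=\partial(m\rho_p-\rho_u)\).
\end{proof}

\begin{lemma}
  \label{lem:row}
  Let~\(R\) be finite, \(v\in\pi\setminus R\) and
  \(c\in C_1(E)_{\le\pi}\).  Assume the following:
  \begin{enumerate}
  \item the coefficients of~\(c\) at \(\pi\setminus R\) have greatest
    common divisor~\(1\);
  \item \(\partial c+v\) is nonnegative;
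  \item if row~\(v\) is replaced by~\(\partial c\), then there is a
    path from~\(v\) to some \(z\in\pi\setminus(R\cup\{v\})\) with
    inner vertices in \(R\cap\pi\).
  \end{enumerate}
  Then there is a modification away from~\(R\) after which
  \(\rho_v'=c\).
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:pivot} to the union of \(\{v,z\}\),
  \(R\cap\pi\) and the support of~\(c\).  This does not affect the
  coefficients of~\(c\) because~\(p\) is outside its support.
  Let~\(B\) be the resulting matrix and \(N=(Z\cap\pi)\setminus R\).

  Let~\(\Gamma_0\) be the group generated by the~\(X_{ij}\) with
  \(i\in N\) and \(j\in Z\setminus\{i\}\).  For \(\xi\in\Z^N\), put
  \(\tau_\xi=\prod_{i\in N}X_{ip}^{\xi_i}\).  The products
  \(\tau_\xi h\) with \(h\in\Gamma_0\) form a group~\(\Gamma\).  Call
  \(g,g'\in\Gamma\) \emph{linked} if there is a sequence of row moves
  at vertices in~\(N\) from \(gB\) to~\(g'B\) whose elementary
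  matrices lie in~\(\Gamma\) and multiply to \(g'g^{-1}\).  Call~\(g\)
  \emph{positive} if the rows of~\(gB\) in~\(N\) are nonnegative and
  positive on~\(Y\).  For \(h\in\Gamma_0\), the rows of~\(hB\)
  in~\(N\) are supported in~\(Y\).  So \(\tau_\xi h\) is positive if
  all~\(\xi_i\) are large.

  We claim that any two positive elements are linked.  If
  \(\tau_\xi h\) is positive, then increasing some~\(\xi_i\) by~\(1\)
  is a row move and preserves positivity.  So all positive elements
  with the same~\(h\) are linked.  Let~\(X_{ij}\) be a generator
  of~\(\Gamma_0\).  For \(\xi\ge0\), we have
  \(X_{ij}\tau_\xi h=\tau_{\xi'}X_{ij}h\) with \(\xi'\ge\xi\).
  If~\(\xi\) is large, then this element and \(\tau_\xi h\) are
  positive.  They differ by a row move because \(j\in Y\).  Being
  linked is an equivalence relation, so the claim follows.

  Next let~\(gB\) be the matrix of a graph in which each vertex
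  in~\(N\) reaches~\(p\) through~\(Z\).  We claim that~\(g\) is linked
  to a positive element.  Take the vertices \(i\in N\) one after the
  other.  Row moves at~\(i\) along a simple path through~\(Z\) create
  an edge from \(i\) to~\(p\).  The other vertices in~\(N\) still
  reach~\(p\) through~\(Z\), using this edge if necessary.  Once each
  \(i\in N\) has an edge to~\(p\), we may add row~\(p\) to these rows
  as often as we like.  This proves the claim.

  The second claim applies to \(g=1\).  Since \(v,z\in N\),
  assumption~(1) gives a matrix in \(\mathrm{SL}_N(\Z)\) whose
  row~\(v\) is the restriction of~\(c\) to~\(N\).  It is a product of
  elementary matrices.  Adding multiples of the rows in
  \(Z\setminus N\), we get \(h\in\Gamma_0\) whose row~\(v\) is~\(c\).
  Put \(g=\tau_\xi h\) with \(\xi_v=0\) and all other~\(\xi_i\) large.
  By~(2), \(gB\) is the matrix of a graph~\(E'\).  Each
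  \(i\in N\setminus\{v\}\) has an edge to~\(p\) in~\(E'\), and \(v\)
  reaches~\(z\) through~\(Z\) by~(3).  So \(g\) and~\(1\) are linked,
  and the corresponding row moves give \(\rho'_v=c\).

  All edges created on the way go from~\(\pi\) to vertices with label
  at most~\(\pi\).  The old edges out of~\(N\) end in~\(Y\).
  In~\(E'\), each vertex in~\(N\) reaches~\(p\), which has an edge to
  each vertex in~\(Y\).  So reachability is unchanged and~\(E'\) is a
  \(P\)-graph.
\end{proof}

A \emph{piece} of a graph is given by finite sets of vertices
\(R\subseteq V\) such that all edges starting in~\(R\) end in~\(V\).
We view it as the subgraph~\(D\) with vertex set~\(V\) and these
edges.  Then \(C(D)\) is the subcomplex spanned by~\(V\) and
the~\(\rho_v\) for \(v\in R\).

\begin{definition}
  \label{def:match}
  Take bases as above of two groupoids, with \(P\)-graphs \(E\)
  and~\(F\).  A \emph{match} consists of a finite graph~\(D\),
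  identified with a piece of~\(E\) and with a piece of~\(F\) so that
  the labels agree, and a filtered homotopy equivalence
  \(\theta\colon C(F)\to C(E)\) that is the identity on~\(C(D)\).
\end{definition}

A match may be reversed.  Indeed, let~\(\theta'\) be a filtered
homotopy inverse, with \(\theta'\theta=1+\partial h+h\partial\).
Define~\(h'\) to be~\(h\) on~\(V\) and zero on the other vertices
of~\(E\).  Then \(\theta'-\partial h'-h'\partial\) is the identity
on~\(C(D)\).

\begin{proposition}
  \label{pro:extend}
  Let \((D,\theta)\) be a match and let \(D'\supseteq D\) be a piece
  of~\(F\).  After a modification of~\(E\) away from~\(R\), there is a
  match \((D',\theta')\) that extends the identifications of~\(D\),
  with~\(\theta'\) filtered homotopic to~\(\theta\).
\end{proposition}

\begin{proof}
  It suffices to add one vertex to~\(V\), or to add to~\(R\) one
  vertex in~\(V\) whose edges in~\(F\) all end in~\(V\).

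  First let \(w\notin V\) be a vertex of~\(F\) with label~\(\pi\).
  Lemma~\ref{lem:vertex} gives a new vertex \(u\in\pi\) and
  \(b\in C_1(E')_{\le\pi}\) with \(u=\theta(w)+\partial b\).  Put
  \(h(w)=b\) and \(h=0\) on all other vertices.  Then
  \(\theta'=\theta+\partial h+h\partial\) is the identity on~\(C(D)\)
  and maps \(w\) to~\(u\).  We identify these two vertices.

  Now let \(v\in V\setminus R\) have label~\(\pi\), and assume that
  its edges in~\(F\) end in~\(V\).  We check the assumptions of
  Lemma~\ref{lem:row} for \(c=\theta(\rho_v)\).  The boundary
  of~\(\rho_v\) lies in \(C_0(D)\), where~\(\theta\) is the identity.
  So \(\partial c\) is row~\(v\) of~\(F\), which gives~(2).  The
  component~\(\pi\) of~\(F\) is infinite.  A shortest path in it
  from~\(v\) to a vertex outside \(R\cup\{v\}\) ends in~\(V\) and
  gives~(3).

  To prove~(1), divide \(C(F)_{\le\pi}\) and \(C(E)_{\le\pi}\) by the
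  basis elements that have a smaller label or belong to~\(C(D)\).  By
  the five lemma, \(\theta\) induces a quasi-isomorphism between the
  two quotients.  They are complexes of free abelian groups, so the
  same holds modulo any prime~\(\ell\).  The image of~\(\rho_v\) in
  the first quotient is a nonzero cycle modulo~\(\ell\).  It is not a
  boundary because there are no chains of degree~\(2\).  Hence the
  image of~\(c\) in the second quotient is nonzero modulo~\(\ell\).
  This is~(1).

  After the modification in Lemma~\ref{lem:row}, we have
  \(\theta(\rho_v)=\rho'_v\), and row~\(v\) is the same in both
  graphs.  So we may identify the edges that start at~\(v\).
\end{proof}

\begin{theorem}
  \label{the:lift}
  Let \(E\) and~\(F\) be \(P\)-graphs and let
  \(\theta\colon C(F)\to C(E)\) be a filtered homotopy equivalence.
  There is an isomorphism \(\G_F\to\G_E\) that induces
  \(H_0(\theta)\).
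\end{theorem}

\begin{proof}
  Start with the standard bases of \(\G_E\times\Rr\) and
  \(\G_F\times\Rr\) and the match with empty~\(D\).  Enumerate~\(P\)
  and the countably many bisections of each groupoid.  In step~\(n\),
  choose a piece \(D'\supseteq D\) of the current graph for
  \(\G_F\times\Rr\) with the following properties:
  \begin{enumerate}
  \item it has \(n\) vertices with each of the first \(n\) labels;
  \item it contains all edges out of the vertices of~\(D\), and paths
    between any two vertices of~\(D\) with the same label;
  \item if one of the first \(n\) bisections has its source and range
    in the support of the \(D\)-family, then its characteristic
    function lies in the \(^*\)-ring generated by the \(D'\)-family.
  \end{enumerate}
  Property~(3) can be achieved because the current family is a basis.
  Extend the match to~\(D'\) by Proposition~\ref{pro:extend}.  Then
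  reverse it, do the same with the two groupoids exchanged, and
  reverse it again.

  The sets and bisections that belong to a matched piece never change
  afterwards.  So the union~\(D_\infty\) of the pieces has a dynamical
  Cuntz--Krieger family in each groupoid.  The graph~\(D_\infty\) is
  spacious by (1) and~(2).  The support of either family meets every
  orbit.  Indeed, let~\(w\) be an original vertex and let~\(v\) be a
  vertex of~\(D_\infty\) with the same label.  At some stage, there is
  a path from \(v\) to~\(w\), which moves \(\Omega_w\)
  into~\(\Omega_v\).  By compactness, a bisection over the support of
  the \(D_\infty\)-family lies over the support of some piece.
  So~(3) shows that both families are bases.  Now
  Lemma~\ref{lem:large} gives
  \[
    \G_F\cong\G_F\times\Rr\cong\G_{D_\infty}
    \cong\G_E\times\Rr\cong\G_E.
  \]
  On~\(H_0\), this identifies the classes of the two sets attached to
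  each vertex of~\(D_\infty\).  These classes generate~\(H_0\), and
  \(H_0(\theta)\) identifies them as well because modifications and
  homotopies do not change it.
\end{proof}

Together with Proposition~\ref{pro:invariant}, this proves our main
result:

\begin{theorem}
  \label{the:main}
  Let \(E\) and~\(F\) be spacious graphs and let~\(k\) be a field.
  The following are equivalent:
  \begin{enumerate}
  \item \(\G_E\cong\G_F\);
  \item \(L_k(E)\) and \(L_k(F)\) are Morita equivalent;
  \item \(\Cst(E)\) and \(\Cst(F)\) are stably isomorphic;
  \item \(C(E)\) and \(C(F)\) are filtered homotopy equivalent for
    some isomorphism between the ordered sets of components.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  Let \(\Cst(E)\) and \(\Cst(F)\) be purely infinite with finitely
  many ideals.  Assume that each component of \(E\) or~\(F\) with a
  cycle contains infinitely many edges.  Then equivalence of the
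  groupoids, Morita equivalence of the Leavitt path algebras and
  stable isomorphism of the \(\Cst\)-algebras all imply each other.
\end{corollary}

\begin{proof}
  Proposition~\ref{pro:reduce} replaces both graphs by spacious ones.
\end{proof}

\begin{corollary}
  A Cuntz splice does not change the groupoid of a spacious graph.
\end{corollary}

\begin{proof}
  The splice at~\(v\) adds two vertices \(u_1,u_2\) to the component
  of~\(v\), with \(\partial\rho_{u_1}=v+u_2\) and
  \(\partial\rho_{u_2}=u_1\), and it adds~\(u_1\) to
  \(\partial\rho_v\).  The identity on the old basis elements, with
  \(\rho_v\) sent to \(\rho_v-\rho_{u_2}\) instead, is an injective
  filtered chain map.  Its cokernel is contractible and has the label
  of~\(v\).  So it is a filtered homotopy equivalence.
\end{proof}

\section{Comparison to the classification of finite graphs}

We now specialise to simple algebras and allow arbitrary countable
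graphs.  Let \(\Cst(E)\) be purely infinite simple.  The graph~\(E'\)
in Proposition~\ref{pro:reduce} is strongly connected and has the same
homology as~\(E\).  It is spacious if~\(E\) has infinite type and
finite otherwise.

\begin{lemma}
  \label{lem:type}
  The Morita equivalence class of \(L_k(E)\) determines the type
  of~\(E\).
\end{lemma}

\begin{proof}
  Finite generation is Morita invariant for unital \(k\)-algebras.
  Indeed, if the~\(x_j\) generate an algebra and \(1=\sum a_ipb_i\)
  for an idempotent~\(p\), then the corner of~\(p\) is generated by
  the elements \(pbxap\) with \(b\in\{1,b_i\}\), \(x\in\{1,x_j\}\) and
  \(a\in\{1,a_i\}\).

  If~\(E'\) is finite, then \(L_k(E')\) is finitely generated.
  Let~\(E'\) be infinite and let~\(v\) be a vertex.  Any finite subset
  of \(vL_k(E')v\) lies in the subalgebra~\(L_D\) generated by a
  piece~\(D\) that contains~\(v\).  There is a path~\(\mu\) in~\(D\)
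  from~\(v\) to a vertex that emits no edge in~\(D\).  Then
  \(\mu\mu^*\) is a minimal idempotent in \(vL_Dv\), but not in
  \(vL_k(E')v\).  So the full corner \(vL_k(E')v\) is not finitely
  generated.
\end{proof}

\begin{theorem}
  \label{the:simple}
  Let \(\Cst(E)\) and \(\Cst(F)\) be purely infinite simple, let~\(E\)
  have infinite type, and let~\(k\) be a field.  The following are
  equivalent:
  \begin{enumerate}
  \item \(\G_E\) and~\(\G_F\) are equivalent;
  \item \(L_k(E)\) and \(L_k(F)\) are Morita equivalent;
  \item \(F\) has infinite type and \(H_i(E)\cong H_i(F)\) for
    \(i=0,1\).
  \end{enumerate}
  The following are equivalent as well:
  \begin{enumerate}[resume]
  \item \(\G_E\cong\G_F\);
  \item \(L_k(E)\cong L_k(F)\);
  \item condition \textup{(3)} holds, and either both graphs have
    infinitely many vertices, or both have finitely many and some
    isomorphism \(H_0(F)\to H_0(E)\) preserves the class of the sum of
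    all vertices.
  \end{enumerate}
\end{theorem}

\begin{proof}
  It is clear that (1) implies~(2) and that (4) implies~(5).
  Lemma~\ref{lem:type} and Proposition~\ref{pro:invariant} show that
  (2) implies~(3).  Then (5) implies~(6) because
  \(K_0(L_k(E))=H_0(E)\) and \(L_k(E)\) is unital exactly when there
  are finitely many vertices.

  Assume~(3) and fix an isomorphism
  \(\alpha\colon H_0(F)\to H_0(E)\).  A complex of free abelian groups
  is determined up to homotopy by its homology, and isomorphisms on
  homology lift.  So~\(\alpha\) comes from a homotopy equivalence
  \(C(F')\to C(E')\).  By Theorem~\ref{the:lift} and
  Lemma~\ref{lem:large}, it is induced by an isomorphism from
  \(\G_F\times\Rr\) to \(\Hh=\G_E\times\Rr\).  This proves~(1).

  Now assume~(6), and choose~\(\alpha\) to preserve the unit class if
  there is one.  Both \(\G_E\) and~\(\G_F\) are restrictions
  of~\(\Hh\) to open sets.  We must find an open bisection between
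  these sets.  Every nonempty open subset of the unit space of
  \(\Hh\cong\G_{E'}\) contains arbitrarily many disjoint cylinders
  that end at a given vertex.  So any compact-open set can be moved
  onto a proper subset of any nonempty open set.  If our two sets are
  not compact, then they are large and Lemma~\ref{lem:large} applies.

  In the compact case, we use an argument of Cuntz~\cite{Cuntz}.  The
  nonempty compact-open subsets of~\(\Hh^0\) modulo bisections form a
  commutative semigroup in which every equation \(x+z=y\) has a
  solution~\(z\).  So this semigroup is a group and equals its
  enveloping group \(H_0(\Hh)\).  Our two sets have the same class in
  it.
\end{proof}

\begin{corollary}
  For two graphs \(E\) and~\(F\) of infinite type, the following are
  equivalent:
  \begin{enumerate}
  \item \(\Cst(E)\cong\Cst(F)\);
  \item there is such an isomorphism that preserves the diagonals;
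  \item the Leavitt path algebras over~\(\Z\) are \(^*\)-isomorphic;
  \item the topological full groups of \(\G_E\) and~\(\G_F\) are
    isomorphic.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Condition~(1) implies condition~(6) in Theorem~\ref{the:simple}.  So
  does~(3), after tensoring with a field.  An isomorphism of groupoids
  implies all four conditions, and (2) implies~(1).  Finally, a
  minimal effective ample groupoid without isolated units is
  determined by its topological full group~\cite{NO19}.
\end{proof}

The following extends the theorem of Ruiz and Tomforde~\cite{RT} to
infinitely many vertices.  It applies to finite fields and to
\(\mathbb R\) and~\(\mathbb C\).

\begin{corollary}
  Assume \(\Hom(k^\times,\Z)=0\).  The Leavitt path algebras
  over~\(k\) of two graphs of infinite type are Morita equivalent if
  and only if their algebraic K-groups \(K_0\) and~\(K_1\) are
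  isomorphic.
\end{corollary}

\begin{proof}
  By~\cite{ABC}, \(K_0(L_k(E))=H_0(E)\) and
  \(K_1(L_k(E))\cong(H_0(E)\otimes k^\times)\oplus H_1(E)\).  Hence
  \(\Hom(K_1(L_k(E)),\Z)\cong\Hom(H_1(E),\Z)\).  This determines the
  countable free abelian group \(H_1(E)\).
\end{proof}

\begin{remark}
  For finite type, the groupoid is classified up to equivalence by
  \(H_0(E)\) and the sign of \(\det(I-A)\) for the finite
  graph~\(E'\) (see \cite{Franks,MM}).  So Theorem~\ref{the:simple}
  completes the classification of the groupoids of all purely infinite
  simple graphs.  Our proof breaks down for finite graphs when the
  last row is to be matched.  Then there is no spare vertex~\(z\) in
  Lemma~\ref{lem:row} that could absorb a sign.
\end{remark}

\begin{example}
  View an undirected graph as a directed one with edges in both
  directions.  For the lattice~\(\Z^d\), the map~\(\partial\) is
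  multiplication by \(\sum_{i=1}^d(x_i+x_i^{-1})-1\) on the Laurent
  polynomial ring \(\Z[\Z^d]\).  It is injective, and its cokernel is
  free of rank~\(2\) over \(\Z[\Z^{d-1}]\).  So for \(d\ge2\), we have
  \(H_1=0\) and \(H_0\) is free of infinite rank.

  Next take a regular tree of finite degree at least~\(3\).  Fix a
  root and mark one child of each vertex.  By induction on the
  distance to the root, the elements~\(\partial\rho_v\) and the
  unmarked vertices form a basis of~\(C_0\).  So again \(H_1=0\) and
  \(H_0\) is free of infinite rank.

  By Theorem~\ref{the:simple}, all these lattices and trees have
  isomorphic groupoids, and hence isomorphic Leavitt path algebras
  over every field.  The line~\(\Z\) is different because it has
  \(H_0\cong\Z^2\).
\end{example}

\end{document}
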